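\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\DHR}{DHR}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
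\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Fixed points of local DHR categories\\ and prime conformal nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simpler proofs of the two main results of Giorgetti and Rehren
on the action of the DHR category of a completely rational chiral
conformal net. The first is a duality relation: a quasilocal observable
fixed by all DHR endomorphisms localized in an interval is localized in
the complement of that interval. We obtain it from the Stinespring
dilation of a single completely positive map, without using the
Longo-Rehren structure of the two-interval subfactor or the modularity
of the braiding. The second is a conditional classification of ``prime''
nets by their abstract points. Moving a $2\times2$ matrix algebra across
a point shows that no net is prime, so this statement holds vacuously.
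\end{abstract}

\section{Introduction}

A charge which sits in a bounded region cannot be detected by
measurements outside that region. In algebraic quantum field theory this
is the starting point of the theory of superselection sectors
\cite{DHR71}: charges localized in a region are described by
endomorphisms of the observables which act trivially on its complement.
One may ask whether, conversely, the charges tell where the observables
are. If an observable is insensitive to every charge placed in a given
region, must it be localized outside?

Doplicher \cite{Dop82} conjectured a positive answer in 3+1 dimensions.
Giorgetti and Rehren \cite[Prop.\ 4.7]{GiRe18} proved it for completely
rational chiral conformal nets. They then used this \emph{duality
relation} in an attempt to recover a net from the action of its DHR
category on one local algebra. The outcome is a classification of
\emph{prime} nets by their \emph{abstract points}, subject to two further
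hypotheses \cite[Prop.\ 10.1]{GiRe18}. We prove both statements here, see
Proposition \ref{prop:duality} and Corollary \ref{cor:class}.

The original proof of the duality relation starts from the theorem of
Kawahigashi, Longo and M\"uger \cite[Thm.\ 33]{KLM01} that the
two-interval subfactor is a Longo-Rehren inclusion. An observable is
expanded in charged generators, the action of the endomorphisms is
expressed by monodromies, and the charged terms are removed by the
unitarity of the $S$-matrix. The expansion must then be extended to the
quasilocal algebra.

Our idea is to work with the \emph{conditional expectation} of the
two-interval subfactor, without ever determining its structure. The split
property extends it to a completely positive map on all observables. The
Stinespring dilation of this map is a DHR representation, so an observable
which is fixed by the endomorphisms is also fixed by the expectation.
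This is the content of Section \ref{sec:duality}. Apart from textbook
material, the only input is that DHR representations are direct sums of
irreducible ones. No braiding, conjugate or dimension appears in the
argument, and the non-degeneracy of the braiding comes out as a
consequence, see Remark \ref{rmk:modular}.

Several ingredients have predecessors. Local completely positive maps
built from the split property go back to Werner \cite{Wer87}. Closest to
our method is the work of Ojima, Okamura and Saigo
\cite[Thm.\ 4.1]{OOS15}, who dilate such maps to localized endomorphisms
under an additional hypothesis, and treat transportability as a further
assumption. For our map we prove both localizability and
transportability. The compatibility of the two-interval expectations is
from \cite[Lem.\ 11]{KLM01}, and a DHR endomorphism is extracted from the
same subfactor, by means of canonical endomorphisms, in
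\cite[Thm.\ 12]{KLM01}. For conformal subnets, conditional expectations
are decomposed along sectors in \cite{Bis17}. Our final approximation
step is a variant of the averaging used in \cite{Dop82}, \cite{GiRe18}.

Section \ref{sec:prime} deals with the classification and is independent
of Section \ref{sec:duality}. Its derivation in \cite{GiRe18} goes through
the duality relation, the structure theory of modular categories, an order
on abstract points and an algebraic version of Haag's theorem. Whether
any model satisfies the hypotheses was left open there. We show by an
elementary construction that none does. This proves the statement exactly
as it is formulated, but it also means that no actual model is classified
by it. Remark \ref{rmk:izumi} explains why this is not an accident of the
definition.

\section{Conformal nets and expectations on the line}\label{sec:nets}

This section fixes the setting and lists the known facts on which the
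proofs rely.

Let $\{\A\}=\{I\mapsto\A(I)\}$ be a local M\"obius covariant net of von
Neumann algebras in its vacuum representation on a separable Hilbert space
$\Hilb$, as in \cite[Def.\ 2.1]{GiRe18}. Intervals $I\subset\RR$ are open,
bounded and non-empty, and $\A$ is the quasilocal $C^*$-algebra. We leave
aside the net $\A(I)=\CC$, for which the duality relation is obvious and
which is not prime.

We write $I\Subset K$ if $\overline I\subset K$. In this case
$K\sm\overline I$ has a left and a right component $K_-$, $K_+$, and the
\textbf{two-interval subfactor} is
\[
\A(K\sm I):=\A(K_-)\vee\A(K_+)\ \subset\ \hA(K\sm I):=\A(I)'\cap\A(K).
\]
The algebra $\A(I')$ of the complement of $I$ is the norm closure of
$\bigcup_K\A(K\sm I)$.\footnote{Thus weak closures are taken in bounded
regions before the norm closure. This is how $\A(I')$ is used in the proof
of \cite[Prop.\ 4.7]{GiRe18}. It is forced by the statement, since a
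locally normal endomorphism which fixes $\A(K_-)$ and $\A(K_+)$ fixes all
of $\A(K\sm I)$.}

\begin{definition}
The net is \textbf{completely rational} if it has the following
properties.
\begin{itemize}\itemsep0mm
\item[(a)] \emph{Haag duality on $\RR$}: $\A(I')'=\A(I)$ for every $I$.
\item[(b)] \emph{Split property}: if $I\Subset K$, some type I factor lies
between $\A(I)$ and $\A(K)$.
\item[(c)] \emph{Finite index}: $\A(K\sm I)\subset\hA(K\sm I)$ has finite
index whenever $I\Subset K$.
\end{itemize}
\end{definition}

We assume complete rationality throughout. The following facts are
standard, see \cite{GaFr93}, \cite{GLW98}. The algebras $\A(I)$ and
$\A(I)'$ are injective type III$_1$ factors, and $\A(I)$ is generated by
the $\A(J)$ with $J\Subset I$. The net is \emph{strongly additive}: if an
interval is cut into finitely many pieces, their algebras generate the
algebra of the interval. Together with (a) this gives
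\begin{equation}\label{eq:relcomm}
\A(L)\cap\A(L_1)'\cap\A(L_3)'=\A(L_2)
\end{equation}
when $L$ is cut into consecutive pieces $L_1,L_2,L_3$, where $L_1$ or
$L_3$ may be absent.

A \textbf{DHR representation} is a representation of $\A$ on a separable
Hilbert space whose restriction to every $\A(K')$ is unitarily equivalent
to that of the vacuum representation. It is locally normal, i.e., normal
on each local algebra. By (a), for any given $I$ it is equivalent to an
endomorphism of $\A$ which is \textbf{localized} in $I$, i.e., trivial on
$\A(I')$. Intertwiners between two such endomorphisms lie in $\A(I)$. We
denote by $\DHR^I\{\A\}$ the category of finitely reducible DHR
endomorphisms localized in $I$. Its braiding, which is needed only in
Remark \ref{rmk:modular} and in Section \ref{sec:prime}, is given by
\begin{equation}\label{eq:braiding}
\varepsilon_{\rho,\sigma}=u^*\rho(u)
\end{equation}
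for any local unitary $u$ such that $\Ad_u\circ\,\sigma$ is localized to
the right of $\rho$.

We use one result on the representations of completely rational nets.

\begin{proposition}\label{prop:reducible}
\emph{\cite[Cor.\ 39]{KLM01}.} Every DHR representation is a direct sum of
irreducible DHR representations.
\end{proposition}

The summands have finite dimension, but we shall not need this. The
decomposition itself rests on the counting and disintegration arguments of
\cite[Lem.\ 13, Cor.\ 14, App.\ B]{KLM01}, which do not involve the
Longo-Rehren structure.

Two kinds of conditional expectations will be used. First, the
two-interval subfactor is irreducible, because $\A(I)$ and $\A(K\sm I)$
generate the factor $\A(K)$. By (c) there is a faithful normal conditional
expectation
\[
E_{I,K}:\hA(K\sm I)\to\A(K\sm I),
\]
and by irreducibility it is unique \cite[Thm.\ 1.5.5]{Con73}. We include
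the proof of the following lemma, cf.\ \cite[Lem.\ 11]{KLM01}.

\begin{lemma}\label{lem:compatible}
If $J\subset I\Subset K\subset L$, then $E_{J,L}$ restricts to $E_{I,K}$
on $\hA(K\sm I)$.
\end{lemma}

\begin{proof}
Let $\D$ be the von Neumann algebra generated by the algebras of the at
most four intervals that make up $I\sm\overline J$ and $L\sm\overline K$.
It lies in the range of $E_{J,L}$ and commutes with $\hA(K\sm I)$. Hence
$E_{J,L}$ maps $\hA(K\sm I)$ into $\D'\cap\A(L\sm J)$. By (b),
$\A(L\sm J)$ is the tensor product of the algebras of its left and right
components, and $\D$ splits accordingly. By the commutation theorem for
tensor products, the relative commutant can be computed in each factor,
where (\ref{eq:relcomm}) applies. The result is
$\D'\cap\A(L\sm J)=\A(K\sm I)$. So the restriction is a faithful normal
conditional expectation onto $\A(K\sm I)$, and it equals $E_{I,K}$ by
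uniqueness.
\end{proof}

Second, a type I factor $\F$ with matrix units $f_{kl}$ has the
\textbf{slice map}
\[
S_\F(x):=\sum_k f_{k1}\,x\,f_{1k},\qquad x\in\B(\Hilb).
\]
It is a normal conditional expectation onto $\F'$. If $\F\subset\A(L)$,
it maps $\A(L)$ into $\F'\cap\A(L)$.

\section{Duality relations}\label{sec:duality}

We now combine the two kinds of expectations. For each interval $I$ choose
$J\Subset I$ and a type I factor $\F$ with $\A(J)\subset\F\subset\A(I)$.
For $I\Subset L$ the slice map sends $\A(L)$ into $\hA(L\sm J)$, so we can
set
\[
\Phi_I(x):=E_{J,L}(S_\F(x)),\qquad x\in\A(L).
\]
By Lemma \ref{lem:compatible} this does not depend on $L$. It extends by
continuity to a unital completely positive map $\Phi_I:\A\to\A$, which is
normal on each local algebra. The same lemma and
$S_\F|_{\A(I)'}=\id$ give
\begin{equation}\label{eq:restrict}
\Phi_I=E_{K,L}\quad\text{on }\hA(L\sm K),\qquad
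\text{whenever } I\subset K\Subset L.
\end{equation}
In particular $\Phi_I$ is the identity on $\A(I')$. Observe also that the
right hand side of (\ref{eq:restrict}) does not refer to $I$. The first
fact will make the dilation of $\Phi_I$ localizable, and the second will
make it transportable.

\begin{proposition}\label{prop:kraus}
There are irreducible $\rho_n\in\DHR^I\{\A\}$ and operators $v_n\in\A(I)$
with $\sum_n v_n^*v_n=1$ such that
\[
\Phi_I(x)=\sum_n v_n^*\,\rho_n(x)\,v_n,\qquad x\in\A,
\]
where the sums converge weakly.
\end{proposition}

\begin{proof}
Let $\Phi_I=V^*\pi_I(\cdot)V$ be the minimal Stinespring dilation
\cite{Sti55}. Thus $V:\Hilb\to\Hilb_I$ is an isometry and
$\pi_I(\A)V\Hilb$ is total in $\Hilb_I$. Since $\Phi_I$ is locally normal
and $\Hilb$ is separable, $\pi_I$ is locally normal and $\Hilb_I$ is
separable. Since $\Phi_I$ is the identity on $\A(I')$, expanding
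$(\pi_I(y)V-Vy)^*(\pi_I(y)V-Vy)$ gives zero for $y\in\A(I')$, that is,
\begin{equation}\label{eq:intertwine}
\pi_I(y)V=Vy,\qquad y\in\A(I').
\end{equation}

\emph{Step 1: on $\A(I')$, $\pi_I$ is contained in a multiple of the
vacuum representation.} By (\ref{eq:intertwine}) and locality, each
operator $\pi_I(x)V$ with $x\in\A(I)$ intertwines the vacuum
representation of $\A(I')$ with $\pi_I$. The closed span of their ranges
is invariant under $\pi_I(\A(I))$ and under $\pi_I(\A(I'))$. By strong
additivity and local normality it is invariant under $\pi_I(\A)$, so it is
all of $\Hilb_I$. The claim follows.

\emph{Step 2: the quasi-equivalence class of $\pi_I$ does not depend on
$I$.} Given a second interval $\tilde I$, choose $K\supset I\cup\tilde I$
and a type I factor $\G\supset\A(K)$ contained in a local algebra, with
matrix units $g_{kl}$. For large $L$ the map $S_\G$ sends $\A(L)$ into
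$\hA(L\sm K)$. Hence by (\ref{eq:restrict})
\[
\Phi_I\circ S_\G=\Phi_{\tilde I}\circ S_\G=:\Psi\quad\text{on }\A.
\]
By symmetry it suffices to show that the minimal dilation of $\Psi$ is
quasi-equivalent to $\pi_I$. By local normality,
\[
\Psi(x)=\sum_k V_k^*\,\pi_I(x)\,V_k,\qquad V_k:=\pi_I(g_{1k})V.
\]
The minimal dilation of $\Psi$ is therefore the subrepresentation of
$\bigoplus_k\pi_I$ generated by the vectors $(V_k\xi)_k$, $\xi\in\Hilb$.
If a central projection $z$ of $\pi_I(\A)''$ vanishes in this
subrepresentation, then $zV_k=0$ for all $k$. Consequently
$zV=\sum_k\pi_I(g_{k1})zV_k=0$, and $z=0$ by minimality. This proves the
quasi-equivalence.

\emph{Step 3: decomposition.} Let $K$ be any interval. By Step 2 and by
Step 1 applied to $\pi_K$, the restriction of $\pi_I$ to $\A(K')$ extends
normally to the type III factor $\A(K')''=\A(K)'$. All non-zero normal
representations of such a factor on separable spaces are unitarily
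equivalent. So $\pi_I$ is a DHR representation. By Proposition
\ref{prop:reducible} we may take $\pi_I=\bigoplus_n\rho_n$ on
$\bigoplus_n\Hilb$, with irreducible $\rho_n\in\DHR^I\{\A\}$. Let
$v_n\in\B(\Hilb)$ be the components of the isometry $V$. Equation
(\ref{eq:intertwine}) says that they commute with $\A(I')$, hence
$v_n\in\A(I)$ by (a).
\end{proof}

Following \cite{GiRe18}, write
\[
\DHR^I\{\A\}^\perp:=\{a\in\A:\ \rho(a)=a\ \text{ for all }
\rho\in\DHR^I\{\A\}\}.
\]
We can now prove the duality relation \cite[Prop.\ 4.7]{GiRe18}.

\begin{proposition}\label{prop:duality}
For every completely rational conformal net on the line and every interval
$I$,
\[
\DHR^I\{\A\}^\perp=\A(I').
\]
\end{proposition}

\begin{proof}
$(\supset)$: this is the meaning of localization in $I$.

$(\subset)$: let $a$ be fixed by $\DHR^I\{\A\}$. This category contains
$\Ad_u$ for every unitary $u\in\A(I)$, so $a$ commutes with $\A(I)$.
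Proposition \ref{prop:kraus} gives
\[
\Phi_I(a)=\sum_n v_n^*\,a\,v_n=a.
\]
Given $\delta>0$, choose $K\Supset I$ and $b\in\A(K)$ with
$\|a-b\|\le\delta$. Take intervals $I_m\Subset I$ increasing to $I$ and
type I factors $\A(I_m)\subset\F_m\subset\A(I)$. Let $c\in\A(K)$ be a weak
limit point of the bounded sequence $S_{\F_m}(b)$. It commutes with every
$\A(I_m)$, hence $c\in\hA(K\sm I)$. Moreover $\|a-c\|\le\delta$, because
the $S_{\F_m}$ are contractions which fix $a$. By (\ref{eq:restrict}),
\[
\Phi_I(c)\in\A(K\sm I),\qquad
\|a-\Phi_I(c)\|=\|\Phi_I(a-c)\|\le\delta .
\]
Since $\delta$ is arbitrary and $\A(I')$ is norm closed, $a\in\A(I')$.
\end{proof}

\begin{remark}\label{rmk:local}
If $a\in\A(K)$ with $I\Subset K$, no approximation is needed: a fixed
element satisfies $a=\Phi_I(a)=E_{I,K}(a)\in\A(K\sm I)$. This is the local
form of the duality relation used in \cite[Sec.\ 5]{GiRe18}.
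\end{remark}

\begin{remark}\label{rmk:modular}
The non-degeneracy of the braiding \cite[Cor.\ 37]{KLM01}, which is an
input of the original proof, can now be read off. Let $I\Subset K$, let
$\sigma\in\DHR^{K_-}\{\A\}$ be irreducible, and let $u\in\A(K)$ be a
unitary transporting it to $K_+$. Suppose that
$\varepsilon_{\sigma,\rho}\,\varepsilon_{\rho,\sigma}=1$ for all
$\rho\in\DHR^I\{\A\}$. By (\ref{eq:braiding}) this means $\rho(u)=u$, so
$u$ lies in $\A(K\sm I)\cong\A(K_-)\otimes\A(K_+)$. Applying a suitable
normal functional to the second factor turns $u$ into a non-zero
$t\in\A(K_-)$ with $t\sigma(x)=xt$ for $x\in\A(K_-)$. By locality and
strong additivity this holds for all $x\in\A$, hence $\sigma\cong\id$.
\end{remark}

\section{Abstract points and prime conformal nets}\label{sec:prime}

We turn to the classification statement, and begin by recalling its terms
from \cite[Def.\ 6.1, 8.5]{GiRe18}. Fix an interval $I_0$ and put
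$\M_0:=\A(I_0)$, $\C:=\DHR^{I_0}\{\A\}$. For a subalgebra $\N\subset\M_0$
let $\N^c:=\N'\cap\M_0$, and call $\N$ \textbf{normal} if $\N^{cc}=\N$.
Every relative commutant is normal. Let $\C_\N\subset\C$ be the full
subcategory of the endomorphisms which act trivially on $\N^c$.

\begin{definition}
An \textbf{abstract point} of $\M_0$ is a pair $(\N,\N^c)$ with the
following properties.
\begin{itemize}\itemsep0mm
\item[(i)] Both algebras are injective type III$_1$ factors.
\item[(ii)] $\N$ is normal and $\N\vee\N^c=\M_0$.
\item[(iii)] Both $\C_\N$ and $\C_{\N^c}$ are equivalent to $\C$ as
unitary braided tensor categories.
\item[(iv)] $\varepsilon_{\rho,\sigma}=1$ for all $\rho\in\C_\N$ and
$\sigma\in\C_{\N^c}$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:prime}
The net is \textbf{prime} if $\C$ is a prime modular category and, for any
two abstract points $(\N,\N^c)$ and $(\M,\M^c)$, normality of
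$\N\vee\M^c$ implies $\M\subset\N$.
\end{definition}

Only the second requirement will matter. Cut $I_0$ into three consecutive
intervals $I_1,I_2,I_3$, from left to right, and put
$\cP:=\A(I_1)\vee\A(I_2)$. By (\ref{eq:relcomm}) and strong additivity,
$\cP$ and $\A(I_3)$ are each other's relative commutants and generate
$\M_0$. The next lemma says that a matrix algebra may be moved from the
left of the point between $I_2$ and $I_3$ to its right.

\begin{lemma}\label{lem:move}
Let $B\subset\A(I_2)$ be a unital copy of $M_d(\CC)$, $d\ge1$, and let
$\N:=\cP\cap B'$. Then $\N^c=B\vee\A(I_3)$, and $(\N,\N^c)$ is an abstract
point.
\end{lemma}

\begin{proof}
Every von Neumann algebra $\mathcal Q\supset B$ factorizes as
$B\otimes(\mathcal Q\cap B')$. Thus $\cP=B\otimes\N$. Likewise
$\N^c=B\otimes\A(I_3)$, because $\N^c\cap B'=\cP^c=\A(I_3)$. So $\N$ is
isomorphic to a corner of $\cP$, and $\N^c$ is a matrix algebra over
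$\A(I_3)$. This gives (i). Condition (ii) holds because
$\N^{cc}=B'\cap\cP=\N$ and $\N\vee\N^c=\cP\vee\A(I_3)=\M_0$.

Endomorphisms localized in $I_1$ act trivially on
$\N^c\subset\A(I_2)\vee\A(I_3)$, and those localized in $I_3$ act
trivially on $\N\subset\cP$. Hence the full subcategories $\C_\N$ and
$\C_{\N^c}$ both meet every isomorphism class of $\C$, which gives (iii).

For (iv), let $\rho\in\C_\N$ and $\sigma\in\C_{\N^c}$. Since $\rho$ is
trivial on $\A(I_3)$ and on $\A(I_0')$, it is localized to the left of
$I_3$, by strong additivity. Choose a unitary $u\in\M_0$ such that
$\Ad_u\circ\,\sigma$ is localized in $I_3$. Both $\sigma$ and
$\Ad_u\circ\,\sigma$ are trivial on $\N$, so $u\in\N^c$. Therefore
$\rho(u)=u$, and $\varepsilon_{\rho,\sigma}=1$ by (\ref{eq:braiding}).
\end{proof}

\begin{proposition}\label{prop:noprime}
No completely rational conformal net is prime.
\end{proposition}

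\begin{proof}
The type III factor $\A(I_2)$ contains a unital copy $B$ of $M_2(\CC)$.
Lemma \ref{lem:move}, with $d=2$ and with $d=1$, gives the two abstract
points defined by $\N=\cP\cap B'$ and $\M=\cP$. The algebra
$\N\vee\M^c=\N\vee\A(I_3)$ commutes with $B$, and together with $B$ it
generates $\M_0=B\otimes B^c$. So it equals $B^c$, which is normal. But
$\M\not\subset\N$, because $\M$ contains the non-commutative algebra $B$,
while $\N$ commutes with $B$.
\end{proof}

The classification statement \cite[Prop.\ 10.1]{GiRe18} follows. It refers
to a relation of comparability between abstract points
\cite[Def.\ 9.3]{GiRe18}, whose precise form plays no role here.

\begin{corollary}\label{cor:class}
Let $\{\A\}$ be a prime conformal net. Suppose that comparability of the
abstract points of $\M_0$ is transitive, and that any two of them are
unitarily equivalent. Then these abstract points determine $\{\A\}$ up to
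isomorphism.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:noprime}, no net satisfies the first hypothesis.
\end{proof}

The ordering of comparable points in a prime net
\cite[Prop.\ 9.5]{GiRe18} holds for the same reason.

\begin{remark}\label{rmk:izumi}
One might hope for a non-empty classification after amending Definition
\ref{def:prime}. An obstruction follows directly from a theorem of Izumi
\cite[Thm.\ 2.2]{Izu17}, based on work of Popa \cite{Pop95}. Suppose that
two unitary fusion categories are fully embedded in the endomorphisms of
two injective type III$_1$ factors. The theorem states that every unitary
tensor equivalence between them is unitarily monoidally isomorphic to
conjugation by an isomorphism $\alpha$ of the factors.

Apply this to a braided equivalence between the categories
$\C\subset\End(\M_0)$ of two nets. Both embeddings are full and closed
under unitary equivalence. So conjugation by $\alpha$ maps one category
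onto the other, and it is braided because it is monoidally isomorphic to a
braided functor. It therefore maps the abstract points of one net onto
those of the other. In particular, no condition on this action or on its
abstract points can distinguish a net from its tensor product with a
holomorphic net, although that operation changes the central charge, cf.\
\cite[Sec.\ 3]{GiRe18}.
\end{remark}

\section{Conclusions}

The duality between the observables outside an interval and the charges
inside it comes from a single fact: the two-interval conditional
expectation, once extended by the split property, is a compression of a
DHR representation. Its action outside the interval makes this
representation localizable, and the compatibility of the expectations for
different intervals makes it transportable. The structure of the DHR
category is not needed. The existence of the expectation is needed, and we
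make no claim about Doplicher's conjecture in higher dimensions or for
infinite index.

Abstract points, on the other hand, are too flexible to single out the
geometric points of the line, since matrix algebras can be moved across
them. The class of prime nets is empty for this reason. A reconstruction of
the net must use data beyond the action of its DHR category on one local
algebra.

\end{document}
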